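\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\def\gc{\mathfrak{c}}
\def\gn{\mathfrak{n}}
\def\gq{\mathfrak{q}}
\def\gv{\mathfrak{v}}
\def\gz{\mathfrak{z}}
\def\Ind{{\rm Ind\,}}
\def\Pf{{\rm Pf}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\R{\mathbb{R}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{Limits of Commutative Nilmanifolds:\\
A Short Proof of the Multiplicity Free Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For many direct systems of Gelfand pairs $(G_n,K_n)$, with
$G_n = N_n\rtimes K_n$ and $N_n$ nilpotent, a theorem of J. A. Wolf nests the
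spaces $L^2(G_n/K_n)$ so that their limit is a multiplicity free direct
integral of lim--irreducible representations. We give a short proof that
treats all of these systems at once. First we show that every direct limit of
multiplicity free unitary representations is multiplicity free. Then we embed
$L^2(N_n)$ in $L^2(N_{n+1})$ by multiplying by a Gaussian, and use Schur's
Lemma to adjust the embedding so that it respects irreducible constituents.
No highest weights are used. The multiplicity free assertion
turns out to need no bound on $\dim[\gn_n,\gn_n]$. We also correct two points
in the original statements.
\end{abstract}

\section{Introduction}\label{sec1}

A unitary representation is {\sl multiplicity free} if its commuting algebra
is commutative. A Lie group $G$ and a compact subgroup $K$ form a Gelfand pair
exactly when $L^2(G/K)$ has this property \cite[Theorem 9.8.1]{W0}. If in
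addition $G = N\rtimes K$, with $N$ connected, simply connected and nilpotent,
then $G/K \cong N$ is a {\sl commutative nilmanifold}, and $N$ has step at
most $2$ \cite{BJR}.
\medskip

On an infinite dimensional limit $G/K = \varinjlim G_n/K_n$ of such spaces
there is no Haar measure with which to define $L^2(G/K)$. Wolf \cite{W2}
defines it instead as the limit of a system of equivariant isometries
$L^2(G_n/K_n) \to L^2(G_{n+1}/K_{n+1})$. His main results, Theorems 5.10 and
9.10 of \cite{W2}, concern sixteen systems of Heisenberg groups and thirteen
systems from Vinberg's classification. They say that $L^2(G/K)$ is then a
multiplicity free direct integral of lim--irreducible representations, and
that it is the space of right $K$--invariants in a limit $L^2(G)$. His
Theorems 9.17 and 9.20 treat twenty eight further systems.
\medskip

The argument of \cite{W2}, which is taken up again in \cite{W3}, begins by
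constructing $L^2(G)$ as a $(G\times G)$--module. That requires a Peter--Weyl
Theorem for parabolic direct limits, a structure theory for the isotropy
groups, and formal degrees of induced representations. The $K_n$--invariants
are then matched by comparing highest weights, system by system. We know of no
other proof. Here we work directly on $N_n$ and dispense with all of those
steps. The outcome is Theorem \ref{main}, which Corollary \ref{tables} applies
to Wolf's systems.
\medskip

Section \ref{sec2} contains the two observations that make this possible.
The multiplicity free property passes to direct limits along {\sl arbitrary}
equivariant isometries, and the alignment of irreducible constituents can be
{\sl produced} from an arbitrary isometry, so it does not have to be verified.
Section \ref{sec3} supplies one such isometry by an elementary formula. That
already proves the multiplicity free assertion for every direct system of
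commutative nilmanifolds. In particular that assertion does not need a bound
on $\dim[\gn_n,\gn_n]$, as Wolf expected \cite[\S 1]{W2}. Section \ref{sec4}
recalls the Plancherel decomposition of a single $L^2(N_n)$, and Section
\ref{sec5} completes the proof.
\medskip

Two points in the statements of \cite{W2} cannot be kept as printed. First,
the maps $L^2(G_n) \to L^2(G_{n+1})$ are said there to be
$(G_n\times G_n)$--equivariant and to restrict to the spaces $L^2(G_n/K_n)$.
Appendix A shows that these two demands are incompatible, already for
$K_n = U(n)$; and in fact the maps on $L^2(G_n/K_n)$ are defined separately in
\cite[\S 2.5]{W3}. We prove the assertions about restriction and about right
$K$--invariants using $(G_n\times K_n)$--equivariant maps. Second, in the four
systems of \cite[Theorem 9.20]{W2} whose centers have unbounded dimension, the
limit is multiplicity free but its constituents cannot be lim--irreducible.
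That is shown in Appendix B.

\section{Direct Limits of Multiplicity Free Representations}\label{sec2}

Let $G = \varinjlim G_n$ be the union of an increasing sequence of second
countable Lie groups. Suppose that $G_n$ acts unitarily on a separable Hilbert
space $V_n$, and that $\zeta_n : V_n \to V_{n+1}$ is a $G_n$--equivariant
isometry. We view the $\zeta_n$ as inclusions. Then $G$ acts on the completion
$V = \varinjlim V_n$ of $\bigcup V_n$. Finitely many initial terms may always
be discarded. As in \cite{W1}, a representation of $G$ is
{\sl lim--irreducible} if it arises in this way from irreducible $V_n$.

\begin{lemma}\label{compress}
If every $V_n$ is multiplicity free then so is $V$. If every $V_n$ is
irreducible then so is $V$.
\end{lemma}

\noindent {\bf Proof.} The orthogonal projection $P_n$ of $V$ onto $V_n$
commutes with $G_n$, and $P_n \to 1$ strongly. Let $A$ and $B$ be bounded
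operators that commute with $G$. Then $A_n = P_nAP_n$ and $B_n = P_nBP_n$
belong to the commuting algebra of $G_n$ on $V_n$, so $A_nB_n = B_nA_n$. These
sequences are bounded and converge strongly to $A$ and $B$. Hence $AB = BA$.
In the irreducible case $A_n$ is a multiple of $P_n$, so $A$ is scalar.
\hfill $\square$
\medskip

The second assertion is well known; see \cite{KS}. Passing commutativity
through strongly convergent projections is also the idea behind Ol'shanskii's
theorem that a direct limit of Gelfand pairs is a spherical pair
\cite[\S 23]{O}.
\medskip

To describe the constituents of $V$ we now assume that all the $V_n$ are
decomposed over one standard $\sigma$--finite measure space $(\Sigma,\mu)$,
with discretely decomposable fibers:
\begin{equation}\label{discrete}
V_n = \int_\Sigma V_n(t)\, d\mu(t), \qquad
V_n(t) = \bigoplus_{\lambda \in \Lambda_n} V_{n,\lambda}(t).
\end{equation}
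Here $\Lambda_n$ is countable, each $t \mapsto V_{n,\lambda}(t)$ is a
measurable field of unitary $G_n$--modules, and for each $t$ the nonzero
$V_{n,\lambda}(t)$ are irreducible and pairwise inequivalent. We call them the
{\sl summands} of $V_n(t)$, and we write $p_{n,\lambda}(t)$ for the projection
onto $V_{n,\lambda}(t)$. Null subsets of $\Sigma$ will be discarded without
comment.
\medskip

An equivariant isometry $\zeta_n$ is {\sl decomposable} if
$\zeta_n = \int_\Sigma \zeta_n(t)\, d\mu(t)$. Then almost every $\zeta_n(t)$
is an isometry, and it is equivariant, as one sees by testing on a countable
dense subset of $G_n$. The following is the notion of \cite[Definition 2.1]{W2}
in our setting.

\begin{definition}\label{aligned}{\rm
A decomposable equivariant isometry $\zeta_n$ is {\bf aligned} if each
$\zeta_n(t)$ carries every summand of $V_n(t)$ into a single summand of
$V_{n+1}(t)$.} \hfill $\diamondsuit$
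\end{definition}

\begin{lemma}\label{schur}
If there is a decomposable equivariant isometry $\iota : V_n \to V_{n+1}$,
then there is an aligned one.
\end{lemma}

\noindent {\bf Proof.} Enumerate $\Lambda_{n+1}$. Given a summand
$V_{n,\lambda}(t)$, let $\lambda'$ be the first index for which
$$
S = p_{n+1,\lambda'}(t)\,\iota(t)\big|_{V_{n,\lambda}(t)}
$$
is nonzero. There is such an index because $\iota(t)$ is injective. As $S$ is
$G_n$--equivariant, $S^*S$ is scalar by Schur's Lemma, so $S/\|S\|$ is an
isometry. Define $\zeta_n(t)$ to be $S/\|S\|$ on $V_{n,\lambda}(t)$. The
images of distinct summands are inequivalent irreducible $G_n$--modules, so
they are orthogonal, even if they lie in the same summand of $V_{n+1}(t)$.
Thus $\zeta_n(t)$ is an equivariant isometry on $V_n(t)$. It is measurable in
$t$ because $\lambda'$ and $\|S\|$ are. \hfill $\square$
\medskip

If all the $\zeta_n$ are aligned, each summand begins a {\sl chain}
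$V_{n,\lambda_n}(t) \subset V_{n+1,\lambda_{n+1}}(t) \subset \cdots$ of
summands. Identify two chains if they agree from some point on, and let $C(t)$
be the resulting countable set. Each $c = (\lambda_n) \in C(t)$ defines a
lim--irreducible representation $V_c(t) = \varinjlim V_{n,\lambda_n}(t)$.
The next lemma is the argument of \cite[\S 2]{W1} with a parameter.

\begin{lemma}\label{chains}
If all the $\zeta_n$ are aligned, then
$V = \int_\Sigma \bigoplus_{c \in C(t)} V_c(t)\, d\mu(t)$. For fixed $t$ the
$V_c(t)$ are pairwise inequivalent.
\end{lemma}

\noindent {\bf Proof.} Let $V(t) = \varinjlim V_n(t)$, with the measurable
structure given by the sections of the fields $V_n(t)$. By dominated
convergence $\bigcup V_n$ is dense in $\int_\Sigma V(t)\, d\mu(t)$, so that
integral is $V$. Two chains either meet, and then agree from that point on, or
are orthogonal at every level. Every summand belongs to a chain. Hence
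$V(t) = \bigoplus_c V_c(t)$. By Lemma \ref{compress} this sum is multiplicity
free, so its terms are inequivalent.

It remains to check measurability. Along a chain, $\lambda_{n+1}$ is a
measurable function of $(t,\lambda_n)$. Enumerate all pairs $(n,\lambda)$, and
label $c \in C(t)$ by the first pair that begins a chain in $c$. This realizes
$X = \{(t,c) \mid c \in C(t)\}$ as a measurable subset of the product of
$\Sigma$ with a countable set. The projection onto $V_c(t)$ is the strong
limit of the $p_{n,\lambda_n}(t)$, so it is measurable on $X$. Thus $V$ is the
direct integral of the $V_c(t)$ over $X$, for the product of $\mu$ with
counting measure. \hfill $\square$

\section{Isometric Maps for Commutative Nilmanifolds}\label{sec3}

From now on $G_n = N_n\rtimes K_n$, each $G_n/K_n$ is a commutative
nilmanifold, and the inclusion $G_n \subset G_{n+1}$ sends $N_n$ into
$N_{n+1}$ and $K_n$ into $K_{n+1}$. We call this a {\sl direct system of
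commutative nilmanifolds}, and write $K = \varinjlim K_n$. We identify $N_n$
with its Lie algebra $\gn_n$, so that $xy = x + y + \tfrac{1}{2}[x,y]$ and
Haar measure is Lebesgue measure. Then $L^2(G_n/K_n) = L^2(N_n)$, where
$g = x_0k \in G_n$ acts on $N_n$ by $g\cdot x = x_0\,k(x)$.

\begin{lemma}\label{embed}
There is a $G_n$--equivariant isometry $\iota_n : L^2(N_n) \to L^2(N_{n+1})$.
\end{lemma}

\noindent {\bf Proof.} Let $\gc$ be the center of $\gn_{n+1}$. Choose
$K_n$--invariant complements to $\gc\cap\gn_n$ in $\gc$ and to $\gc + \gn_n$
in $\gn_{n+1}$, and let $\gq$ be their sum. Then $\gn_{n+1} = \gn_n\oplus\gq$,
and both components of an element of $\gc$ lie in $\gc$. So, for
$x \in \gn_n$ and $y \in \gq$, the element $[x,y]$ of $\gc$ depends only on
$x+y$ modulo $\gc$. The map $x + y \mapsto xy$ therefore translates each coset
of $\gc$ along itself, and is a measure preserving bijection of $\gn_{n+1}$.
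If $g = x_0k \in G_n$ then $g\cdot(xy) = (g\cdot x)\,k(y)$. Now take a
$K_n$--invariant Gaussian $\gamma$ of norm $1$ in $L^2(\gq)$ and set
$(\iota_nf)(xy) = f(x)\gamma(y)$. \hfill $\square$

\begin{theorem}\label{general}
Let $\{G_n/K_n\}$ be any direct system of commutative nilmanifolds. Then there
exist $G_n$--equivariant isometries
$\zeta_n : L^2(G_n/K_n) \to L^2(G_{n+1}/K_{n+1})$, and every choice of them has
the following properties.

{\rm 1.} The representation of $G$ on
$L^2(G/K) := \varinjlim \{L^2(G_n/K_n),\zeta_n\}$ is multiplicity free.

{\rm 2.} The $\zeta_n$ are the restrictions of $(G_n\times K_n)$--equivariant
isometries $\widehat{\zeta}_n : L^2(G_n) \to L^2(G_{n+1})$, and $L^2(G/K)$ is
the space of right $K$--invariants in
$L^2(G) := \varinjlim \{L^2(G_n),\widehat{\zeta}_n\}$.
\end{theorem}

\noindent {\bf Proof.} Existence is Lemma \ref{embed}, and assertion 1 is Lemma
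\ref{compress}.

For assertion 2, recall that
$L^2(K_n) = \bigoplus_{\tau \in \widehat{K_n}} \tau\boxtimes\tau^*$. By
Frobenius Reciprocity each $\tau$ occurs in some
$\sigma \in \widehat{K_{n+1}}$; take $\sigma$ trivial when $\tau$ is trivial.
Embed $\tau\boxtimes\tau^*$ isometrically in $\sigma\boxtimes\sigma^*$. The
images are inequivalent, hence orthogonal, so we obtain a
$(K_n\times K_n)$--equivariant isometry $\eta_n : L^2(K_n) \to L^2(K_{n+1})$
with $\eta_n(1) = 1$.

Now $L^2(G_n) = L^2(N_n)\otimes L^2(K_n)$. Left translation by $x_0k$ is the
tensor product of its action on $L^2(N_n)$ with left translation by $k$, and
right translation by $K_n$ acts on the second factor alone. So
$\widehat{\zeta}_n = \zeta_n\otimes\eta_n$ is equivariant, and it restricts to
$\zeta_n$ on $L^2(G_n/K_n) = L^2(N_n)\otimes 1$. In particular $L^2(G/K)$
consists of right $K$--invariants. Conversely let $F \in L^2(G)$ be right
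$K$--invariant. Its projection to $L^2(G_n)$ is right $K_n$--invariant, and
these projections converge to $F$. Thus $F \in L^2(G/K)$. \hfill $\square$

\section{Decomposition Along the Center}\label{sec4}

We next put the $L^2(N_n)$ into the form (\ref{discrete}). This is standard
harmonic analysis on one group at a time; compare \cite[Chapter 14]{W0} and
\cite{GS}. We assume that
\begin{equation}\label{hyp}
\begin{aligned}
\text{(i) } &\text{the $\gn_n$ all have the same center $\gz$,}\\
\text{(ii) } &\text{the $K_n$ all induce the same compact group $U$
  on $\gz$, and}\\
\text{(iii) } &\text{for each $n$, the form $b_{n,t}(v,w) = t([v,w])$ on
  $\gn_n/\gz$}\\
  &\text{is nondegenerate for some $t \in \gz^*$.}
\end{aligned}
\end{equation}
Condition (iii) says that $N_n$ has square integrable representations
\cite{MW}. If the $K_n$ are connected then (ii) follows from (i) for large
$n$, because an increasing sequence of connected Lie subgroups of $GL(\gz)$
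is eventually constant. Thus (\ref{hyp}) is weaker than condition (8.1) of
\cite{W2}. The Pfaffians $\Pf(b_{n,t})$ are nonzero polynomials in $t$, so the
$U$--invariant set $T \subset \gz^*$ on which none of them vanishes has null
complement.
\medskip

Write $\gn_n = \gz \oplus \gv_n$, orthogonal for a $K_n$--invariant inner
product. For $t \in T$ write $b_{n,t}(v,w) = \langle J_tv,w\rangle$ on $\gv_n$.
Then $I_t = J_t|J_t|^{-1}$ is a complex structure, and
$h_t(v,w) = b_{n,t}(v,I_tw) + i\,b_{n,t}(v,w)$ is a positive definite hermitian
form. Let $\cF_{n,t}$ be the Fock space of $I_t$--holomorphic functions on
$\gv_n$ that are square integrable for the probability measure proportional to
$e^{-h_t(w,w)/2}dw$. The irreducible representation of $N_n$ with central
character $e^{it}$ acts on it by
$$
[\pi_{n,t}(z+v)\phi](w) = e^{it(z) + h_t(v,w)/2 - h_t(v,v)/4}\,\phi(w-v).
$$
The sections $t \mapsto \pi_{n,t}(x)1$ make the $\cF_{n,t}$ a measurable field.
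The Plancherel Theorem \cite{MW} says that, for a suitable constant $a_n$, the
map $f \mapsto \bigl(a_n|\Pf(b_{n,t})|^{1/2}\pi_{n,t}(f)\bigr)_{t\in T}$
extends to a unitary isomorphism
\begin{equation}\label{planch}
L^2(N_n) \cong \int_T \cF_{n,t}\otimes\cF_{n,t}^*\, dt.
\end{equation}
Here $N_n$ acts on the first factor by $\pi_{n,t}$. If $k \in K_n$ then
$J_{kt} = kJ_tk^{-1}$, so $\Gamma(k)\phi = \phi\circ k^{-1}$ is a unitary map
$\cF_{n,t} \to \cF_{n,kt}$, and
$\Gamma(k)\pi_{n,t}(x)\Gamma(k)^{-1} = \pi_{n,kt}(k(x))$. Therefore $k$ acts in
(\ref{planch}) by carrying the fiber at $t$ to the fiber at $kt$, by
$\Gamma(k)$ on the first factor and its contragredient on the second.
\medskip

We collect the fibers along the $U$--orbits. By the Principal Orbit Type
Theorem \cite[Chapter IV]{B} there is a closed subgroup $M \subset U$ such that
the orbits of type $U/M$ fill an open subset of $\gz^*$ with null complement,
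and this subset is a locally trivial bundle over its orbit space. Patching
local sections gives a Borel set $\Sigma \subset T$ that meets almost every
orbit exactly once, and whose points all have stabilizer $M$. Lebesgue measure
is $U$--invariant, so on $(U/M)\times\Sigma$ it is the product of the
invariant probability measure with a $\sigma$--finite measure $\mu$. Note that
$(\Sigma,\mu)$ does not depend on $n$.
\medskip

Let $M_n$ be the inverse image of $M$ in $K_n$. For $t \in \Sigma$ the group
$N_nM_n$ is the stabilizer in $G_n$ of the class of $\pi_{n,t}$, and
$\widetilde{\pi}_{n,t}(xm) = \pi_{n,t}(x)\Gamma(m)$ extends $\pi_{n,t}$ to it.
Mackey's little group theorem \cite{M} says that, in this situation, the
representations
\begin{equation}\label{induced}
\pi_{n,t,\lambda} = \Ind_{N_nM_n}^{G_n}(\widetilde{\pi}_{n,t}\otimes\lambda),
\qquad \lambda \in \widehat{M_n},
\end{equation}
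are irreducible and pairwise inequivalent.

\begin{proposition}\label{level}
Assume {\rm (\ref{hyp})}. Then the spaces $V_n = L^2(N_n)$ have the form
{\rm (\ref{discrete})}, where the summands of $V_n(t)$ are the
$\pi_{n,t,\lambda}$ for which $\lambda$ occurs in $\cF_{n,t}^*$. Every
$G_n$--equivariant isometry $V_n \to V_{n+1}$ is decomposable.
\end{proposition}

\noindent {\bf Proof.} The part of (\ref{planch}) over the orbit
$Ut = G_n/N_nM_n$ is the space of $L^2$ sections of a homogeneous Hilbert
bundle, namely
$$
V_n(t) = \Ind_{N_nM_n}^{G_n}(\widetilde{\pi}_{n,t}\otimes\cF_{n,t}^*)
= \bigoplus_{\lambda \in \widehat{M_n}} \pi_{n,t,\lambda}\otimes
E_{n,\lambda}(t),
$$
where $E_{n,\lambda}(t) = {\rm Hom}_{M_n}(\lambda,\cF_{n,t}^*)$. These
multiplicity spaces form measurable fields, since they are cut out of
$\lambda^*\otimes\cF_{n,t}^*$ by averaging over the fixed compact group $M_n$.
Any bounded measurable field of operators on them commutes with $G_n$. As
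$V_n$ is multiplicity free, $\dim E_{n,\lambda}(t) \leqq 1$ for almost all $t$.
(This is one direction of Carcano's criterion \cite{C}.) That proves the first
assertion.

In (\ref{planch}) an element $z \in \gz$ acts as multiplication by $e^{it(z)}$,
whatever $n$ may be. These functions span a weak$^*$ dense subspace of
$L^\infty(\gz^*)$. So an equivariant isometry intertwines multiplication by
every bounded measurable function of $t$. The $U$--invariant functions give the
diagonal operators over $\Sigma$, and a bounded operator that intertwines those
is decomposable \cite[Part II, Chapter 2]{D}. \hfill $\square$

\section{The Limit Theorem}\label{sec5}

We can now assemble the pieces.

\begin{theorem}\label{main}
Let $\{G_n/K_n\}$ be a direct system of commutative nilmanifolds that satisfies
{\rm (\ref{hyp})}. Then there exist aligned $G_n$--equivariant isometries
$\zeta_n : L^2(G_n/K_n) \to L^2(G_{n+1}/K_{n+1})$. For every choice of them,
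the representation of $G$ on $L^2(G/K) = \varinjlim\{L^2(G_n/K_n),\zeta_n\}$
is multiplicity free, and it is the direct integral
$$
\int_\Sigma\ \bigoplus_{(\lambda_n) \in C(t)}
\Bigl(\varinjlim \pi_{n,t,\lambda_n}\Bigr)\, d\mu(t)
$$
of pairwise inequivalent lim--irreducible representations. Further, the
$\zeta_n$ are the restrictions of a $(G_n\times K_n)$--equivariant unitary
direct system $\{L^2(G_n)\}$, and $L^2(G/K)$ is the space of right
$K$--invariants in its limit $L^2(G)$.
\end{theorem}

\noindent {\bf Proof.} The isometry of Lemma \ref{embed} is decomposable by
Proposition \ref{level}, so Lemma \ref{schur} replaces it by an aligned one.
For any aligned system, Lemma \ref{chains} gives the direct integral, and shows
that the constituents over one $t$ are inequivalent. The spectral measure of
$\gz$ in a constituent over $t$ is carried by the orbit $Ut$, so constituents
over distinct points of $\Sigma$ are inequivalent as well. The remaining
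assertions are Theorem \ref{general}. \hfill $\square$
\medskip

To apply this to the systems of \cite{W2} we only have to read off
(\ref{hyp}). As there, commutativity of the individual pairs is given by the
classification.\footnote{We include an entry of the tables of \cite{W2} for
those parameters at which it is a Gelfand pair, which is the standing
hypothesis of that paper. Compared with Kac's list \cite{K}, row 12 of
\cite[Table 5.2]{W2} appears to be included in error, and $Sp(4)$ on $\C^8$ in
rows 15 and 16 appears to be a misprint for $Sp(2)$ on $\C^4$.}
A system with two indices is replaced by a cofinal sequence. All the $K_n$ are
connected, and the Lie algebras are as follows.
{\small
\begin{equation}\label{table}
\begin{tabular}{|l|l|l|}\hline
Systems of \cite{W2} & Algebra $\gn_n$ & $b_{n,t}$ is nondegenerate if
\\ \hline\hline
Table 5.2 & $\R + \C^d$ & $t \ne 0$ \\ \hline
Table 9.6, $\dim\gz = 1$ & $\R + \C^d$ & $t \ne 0$ \\ \hline
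Table 9.6, rows 17, 18 & $\mathfrak{sp}(p) + \H^{p\times d}$, $p = 1,2$ &
  $t$ is an invertible matrix \\ \hline
Table 9.6, rows 20a,b, 22 & $\mathfrak{u}(2) + \C^{2\times d}$ &
  $t$ is an invertible matrix \\ \hline
Table 9.15 & $\gn_n' \oplus \gz_n''$ &
  $t \ne 0$ on the center of \\
 & & each summand of $\gn_n'$ \\ \hline
\end{tabular}
\end{equation}}

\noindent In the first four lines only $d$ varies with $n$. The bracket is
$[v,w] = vw^* - wv^*$, so $J_t$ is a multiple of left multiplication by $t$.
In the last line $\gn_n'$ is a sum of one or two complex or quaternionic
Heisenberg algebras, with center independent of $n$. The abelian summand
$\gz_n''$ is also independent of $n$, except in rows 1 and 11a,b,c. Hence we
have

\begin{corollary}\label{tables}
{\rm Theorem \ref{main}} applies to the direct systems of Gelfand pairs in
Theorems {\rm 5.10}, {\rm 9.10} and {\rm 9.17} of {\rm \cite{W2}}, and to the
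twenty four systems in its Theorem {\rm 9.20} whose center is constant.
{\rm Theorem \ref{general}} applies to the other four.
\end{corollary}

\begin{remark}\label{compare}{\rm
In these systems $\gv_{n+1}$ is the orthogonal sum of $\gv_n$ and a subspace
that commutes with it, so $\cF_{n,t} \subset \cF_{n+1,t}$. The representations
(\ref{induced}) are all induced over the same space $U/M$. Thus an
$M_n$--embedding of $\lambda$ in $\lambda' \in \widehat{M_{n+1}}$ gives a
$G_n$--embedding of $\pi_{n,t,\lambda}$ in $\pi_{n+1,t,\lambda'}$. Wolf's maps
(\cite{W2}, \cite[\S 2.5]{W3}) come from matching highest weight vectors of
$\lambda$ and $\lambda'$. Any maps so obtained are aligned, so Theorem
\ref{main} covers them, and it yields his constituents
$\varinjlim \pi_{n,t,\lambda}$. For example, for $U(n)$ on $\C^n$ the limit is
$\int_\R \bigoplus_{d \geqq 0} \cF_t\otimes(\cF_t^d)^*\, dt$, where $\cF_t^d$
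is the part of degree $d$ in $\cF_t = \varinjlim \cF_{n,t}$. Other choices of
maps may give other limits. The role of Lemma \ref{schur} is to show that some
choice exists, without asking which highest weights occur.}
\hfill $\diamondsuit$
\end{remark}

\section*{Appendix A: Equivariance on the Right}

The two appendices justify the corrections announced in the Introduction.
They are not used above. The first shows that $G_n\times K_n$ cannot be
replaced by $G_n\times G_n$ in Theorem \ref{main}. See \cite{DOW} for a related
phenomenon on limits of compact symmetric spaces. Let $H_n$ be the Heisenberg
group of dimension $2n+1$.
\medskip

\noindent {\bf Proposition A.1\ \ }{\em Let $K_n = U(n)$ and
$G_n = H_n\rtimes K_n$ with $n \geqq 2$. No isometry
$L^2(G_n) \to L^2(G_{n+1})$ that commutes with right translation by $H_n$
carries $L^2(G_n/K_n)$ into $L^2(G_{n+1}/K_{n+1})$.}
\medskip

\noindent {\bf Proof.} Under right translation by $H_m$, the space $L^2(G_m)$
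is a direct integral of multiples of Fock representations. So it carries
commuting self--adjoint operators $\nu_1,\dots,\nu_m$, with integer spectrum,
that measure the degree in the $m$ variables. The operator $\nu_j$ is
determined by the action of the $j^{th}$ copy of $H_1$. Hence our isometry
intertwines $\nu_1,\dots,\nu_n$.

On $L^2(G_n)$ the sum $\nu_1 + \dots + \nu_n$ commutes with $U(n)$, and on
$L^2(G_n/K_n)$ it is the degree in the second factor of (\ref{planch}). Choose
an eigenvector $f \in L^2(G_n/K_n)$ with eigenvalue $1$, and let $F$ be its
image. The joint spectral measure of $F$ for $\nu_1,\dots,\nu_{n+1}$ is carried
by integer points whose first $n$ coordinates have sum $1$. If $F$ were right
$U(n+1)$--invariant, that measure would be invariant under permutations of the
coordinates. At a point of its support any $n$ coordinates would have sum $1$,
so each coordinate would be $1/n$. That is not an integer. \hfill $\square$

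\section*{Appendix B: Centers of Unbounded Dimension}

Consider rows 1 and 11a,b,c of \cite[Table 9.15]{W2}. In row 1 the central
summand $\gz_n''$ is $\mathfrak{su}(n)$, with $U(n)$ acting by conjugation. In
the other three it is $\H^{p_n\times q_n}$, with $Sp(p_n)\times Sp(q_n)$ acting
on the two sides and $p_n + q_n \to \infty$. By Theorem \ref{general} the limit
$L^2(G/K)$ is multiplicity free, and disintegration along its commuting algebra
(see \cite[\S 7]{N}) expresses it as a direct integral of irreducible
representations. Evidently $\gz'' = \varinjlim\gz_n''$ acts nontrivially on
$L^2(G/K)$. So the next result shows that no choice of maps makes it a direct
integral of lim--irreducible representations.
\medskip

\noindent {\bf Proposition B.1\ \ }{\em For these four systems, every
lim--irreducible unitary representation $\pi = \varinjlim\pi_n$ of $G$ is
trivial on $\gz''$.}
\medskip

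\noindent {\bf Proof.} Fix $n$. We claim that, for $m$ large, every
$K_m$--orbit in $(\gz_m'')^*$ contains a functional that vanishes on
$\gz_n''$. In row 1 take $m \geqq 2n$, and represent the functional by a
hermitian matrix $\xi$ with eigenvalues $\alpha_1 \geqq \dots \geqq \alpha_m$
and orthonormal eigenvectors $e_j$. For $j \leqq n$ choose a unit vector $f_j$
in the span of $e_j$ and $e_{n+j}$ with
$\langle \xi f_j,f_j\rangle = \alpha_n$. In an orthonormal basis that starts
with $f_1,\dots,f_n$, the upper left $n\times n$ block of $\xi$ is scalar, as
required. In the other rows we may suppose by symmetry that
$p_m \geqq p_n + q_n$. Then an element of $Sp(p_m)$ makes the first $p_n$
entries vanish in each of the first $q_n$ columns. The claim follows.

Since $\pi_m$ is irreducible, its spectral measure for $\gz_m''$ is carried by
one $K_m$--orbit $\cO_m$, and has the same null sets as the invariant measure
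there \cite{M}. Since $\pi_n$ occurs in $\pi_m$, the $\xi \in \cO_m$ whose
restriction to $\gz_n''$ lies in $\cO_n$ form a set of positive measure. On
that set the real analytic function $\xi \mapsto \|\xi|_{\gz_n''}\|^2$, for a
$K_n$--invariant norm, is constant. As $\cO_m$ is connected the function is
constant on $\cO_m$, and by the claim it is zero. Thus $\cO_n = \{0\}$ for
every $n$. \hfill $\square$

\begin{thebibliography}{DOW}

\bibitem[BJR]{BJR} C. Benson, J. Jenkins \& G. Ratcliff, On Gelfand pairs
associated with solvable Lie groups, Trans. Amer. Math. Soc. {\bf 321} (1990),
85--116.

\bibitem[B]{B} G. E. Bredon, ``Introduction to Compact Transformation
Groups'', Academic Press, 1972.

\bibitem[C]{C} G. Carcano, A commutativity condition for algebras of invariant
functions, Boll. Un. Mat. Ital. B (7) {\bf 1} (1987), 1091--1105.

\bibitem[DOW]{DOW} M. Dawson, G. \'Olafsson \& J. A. Wolf, Direct systems of
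spherical functions and representations, arXiv:1110.0655.

\bibitem[D]{D} J. Dixmier, ``Von Neumann Algebras'', North--Holland, 1981.

\bibitem[GS]{GS} A. L. Gallo \& L. V. Saal, Some harmonic analysis on
commutative nilmanifolds, arXiv:1909.09873.

\bibitem[K]{K} V. G. Kac, Some remarks on nilpotent orbits, J. Algebra
{\bf 64} (1980), 190--213.

\bibitem[KS]{KS} V. I. Kolomytsev \& Yu. S. Samoilenko, Irreducible
representations of inductive limits of groups, Ukrainian Math. J. {\bf 29}
(1977), 402--405.

\bibitem[M]{M} G. W. Mackey, Unitary representations of group extensions, I,
Acta Math. {\bf 99} (1958), 265--311.

\bibitem[MW]{MW} C. C. Moore \& J. A. Wolf, Square integrable representations
of nilpotent groups, Trans. Amer. Math. Soc. {\bf 185} (1973), 445--462.

\bibitem[N]{N} K.-H. Neeb, Unitary representations of unitary groups,
arXiv:1308.1500.

\bibitem[O]{O} G. I. Ol'shanskii, Unitary representations of infinite
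dimensional pairs $(G,K)$ and the formalism of R. Howe, in ``Representation of
Lie Groups and Related Topics'', Gordon and Breach, 1990, 269--463.

\bibitem[W0]{W0} J. A. Wolf, ``Harmonic Analysis on Commutative Spaces'',
Math. Surveys and Monographs {\bf 142}, Amer. Math. Soc., 2007.

\bibitem[W1]{W1} J. A. Wolf, Infinite dimensional multiplicity free spaces I:
Limits of compact commutative spaces, arXiv:0801.3869.

\bibitem[W2]{W2} J. A. Wolf, Infinite dimensional multiplicity free spaces II:
Limits of commutative nilmanifolds, arXiv:0801.3866. All references are to the
version dated 24 January 2008.

\bibitem[W3]{W3} J. A. Wolf, Infinite dimensional multiplicity free spaces
III: Matrix coefficients and regular functions, arXiv:0909.1735.

\end{thebibliography}

\end{document}
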